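\documentclass[prb,aps,onecolumn,a4paper]{revtex4-1}
\usepackage{amssymb,amsmath,amsfonts}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Momentum distribution functions in the microcanonical ensemble: optimal finite-size deviations from the Fermi-Dirac and Bose-Einstein functions for arbitrary spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite isolated ideal gas does not follow the Fermi-Dirac or Bose-Einstein function exactly. We determine how large the difference can be for any single-particle spectrum that obeys one moment condition. The squared deviations, normalized by the thermal variances and summed over all levels, are bounded by a constant independent of the system size. We also prove a finite-size expansion with an explicit remainder bound, assuming nothing about the commensurability of the levels. For a constant density of states $\cD$ and excitation energy $E_{\rm ex}$, the sum decays as $(\cD E_{\rm ex})^{-1/2}$ with a universal coefficient, unless the clustering of the levels reaches a threshold which is sharp for fermions. For fermions in weakly split shells, a sawtooth-shaped deviation keeps the sum of order one in arbitrarily large systems. We obtain it in closed form.
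\end{abstract}

\maketitle

\section{Introduction}

Clouds of ultracold atoms are small and well isolated. Their equilibrium is naturally described by the microcanonical ensemble, yet their momentum distribution function (MDF) is usually analyzed with the Fermi-Dirac or Bose-Einstein function. How large is the error, and how does it depend on the single-particle spectrum?

Wang, Gao and Li~\cite{wgl} compared the microcanonical MDF (MMDF) with these functions, which they call the canonical MDF (CMDF). They took a constant single-particle density of states $\cD$ and kept the first few terms of a smoothed many-body density of states. At excitation energies of order $1/\cD$ they found a sawtooth for fermions and a power law for bosons. Their truncation does not reach higher energies, so it gives no rate for the return of equivalence. It also leaves open the role of the individual levels.

Other work treats special spectra or gives weaker estimates. For equally spaced levels the MMDF is known exactly in terms of integer partitions~\cite{sm,pac}. The saddle-point method of Darwin and Fowler~\cite{df} gives corrections in the inverse system size. Khinchin gave a rigorous treatment for integer-valued levels~\cite{khinchin}, and Begun \emph{et al.} computed the corrections after replacing level sums by integrals~\cite{begun}. Conditional limit theorems are available for identically distributed subsystems~\cite{diaconis}, including a recent analysis of lattice and nonlattice energies~\cite{zhu}. Entropy methods apply much more widely~\cite{csiszar,bc,tasaki,dp}. They control the summed deviation by the relative entropy of the two ensembles, which grows logarithmically with the system size.

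The spectrum of a real trap changes with its size. It need not be commensurate, and it can be arbitrarily close to a commensurate one. In this paper we obtain estimates that are uniform over such spectra. First, the summed deviation is bounded by a constant, with no logarithm [Eq.~(\ref{main1})]. Second, the MMDF equals the CMDF plus the saddle-point correction, up to a remainder bounded by an explicit integral [Eq.~(\ref{main2})]. Examples show that both the constant bound and the spectrum-dependent remainder have the right order. For the constant density of states of Ref.~\cite{wgl}, we deduce the shape and size of the leading deviation [Eqs.~(\ref{lawF}) and (\ref{lawB})]. We also find that near-commensurability produces a sawtooth much larger than the saddle-point correction [Eq.~(\ref{saw})].

The saddle-point correction itself is classical. To our knowledge, the two uniform estimates, the threshold for the validity of the correction, and the sawtooth law are new. The proof combines smoothing by band-limited majorants~\cite{esseen,vaaler} with the noise operator of discrete Fourier analysis~\cite{odonnell}. Sums over resonant frequencies, as in our sawtooth law, also occur in Edgeworth expansions for integer-valued variables~\cite{dh}.

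Section~\ref{sec:method} proves the general estimates. Sections~\ref{sec:fermions} and~\ref{sec:bosons} apply them to fermions and bosons, and Sec.~\ref{sec:concl} concludes.

\section{Method}
\label{sec:method}

Consider an ideal gas with levels $\epsilon_k$, listed with multiplicity, such that $\sum_k e^{-\epsilon_k/T}<\infty$. The label $k$ is a momentum in a periodic box and an orbital in a trap. We set $k_B=1$, and upper signs refer to fermions. The CMDF and two related quantities are
\begin{equation}
f_k=\frac{1}{e^{x_k}\pm1},\qquad x_k=\frac{\epsilon_k-\mu}{T},\qquad v_k=f_k(1\mp f_k),\qquad \eta_k=1\mp2f_k .
\end{equation}
The MMDF $n_k=\langle\hat n_k\rangle$ is the equal-weight average over the Fock states with energy in $(E-\Delta,E]$, where $0<\Delta\le\infty$.

Let $d$ be the number of constraints. If the particle number $N$ is fixed too, then $d=2$, and $T>0$ and $\mu$ satisfy $\sum_k\epsilon_kf_k=E$ and $\sum_kf_k=N$. If it is free, as for quasiparticles above a condensate, then $d=1$, $\mu=0$, $\epsilon_k>0$, and only the energy is matched. We measure the deviation by
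\begin{equation}
a_k=\frac{n_k-f_k}{v_k},\qquad \|a\|^2=\sum_kv_k|a_k|^2,\qquad \chi^2=\|a\|^2=\sum_k\frac{(n_k-f_k)^2}{v_k}.
\end{equation}
Error terms added to a sequence are understood in this norm.

For $d=2$ put $y_k=x_k-\bar x$ and $\xi_k=(y_k,1)$, where $\bar x=\sum_kv_kx_k/\sum_kv_k$. For $d=1$ put $\xi_k=y_k=x_k$. The matrix $Q=\sum_kv_k\xi_k\xi_k^{\mathsf T}$ is diagonal. Its first entry, $C=\sum_kv_ky_k^2$, is the heat capacity calculated from the CMDF. Let $Q_{\min}$ be its smallest eigenvalue. Our only assumption on the spectrum is
\begin{equation}\label{H}
\sum_kv_k|\xi_k|^2b_k^6\le L\,Q_{\min},\qquad b_k=1+(1+f_k)|\xi_k| .
\end{equation}
It says that the thermally active levels spread over a range of order $T$. It allows large degeneracies and any arithmetic relations among the levels. It also places the eigenvalues of $Q$ in $[C/L,LC]$. In this section the positive constants $c,K,K_0,C_0$, and those implied by $O(\cdot)$, depend only on $L$. The values of $c$ and $K$ may change from line to line. We assume $C\ge C_0$ with $C_0$ sufficiently large.

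Let $\Ex$ be the grand canonical average, under which the $\hat n_k$ are independent with means $f_k$ and variances $v_k$. Define $X=\sum_ky_k(\hat n_k-f_k)$ and $Y=\sum_k(\hat n_k-f_k)$. For $d=1$, omit $Y$ and its conjugate variable $\theta$ throughout. On the states with $Y=0$, the energy is $E+TX$ and the grand canonical probability is proportional to $e^{-X}$. Hence
\begin{equation}
\langle O\rangle=\frac{\Ex[OG]}{\Ex G},\qquad G=w(X)\,\delta_{Y,0},\qquad w(s)=e^{s}\,\mathbf 1_{(-\Delta/T,\,0]}(s).
\end{equation}
With $(\cL g)_k=\Ex[g(\hat n_k-f_k)]/v_k$, this gives $a=\cL G/\Ex G$. The function $w$ has total variation $2$, and
\begin{equation}
w_0=\int w\,ds=1-e^{-\Delta/T},\qquad m=-\frac1{w_0}\int s\,w\,ds=1-\frac{\Delta/T}{e^{\Delta/T}-1}.
\end{equation}
Thus $m\to0$ for a thin shell and $m=1$ for $\Delta=\infty$. The transform $\hat w(t)=\int w(s)e^{-its}ds$ obeys $|\hat w(t)|\le\min(w_0,2/|t|)$.

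We expand $G$ in the waves $e_\tau=e^{itX+i\theta Y}$, where $\tau=(t,\theta)$ and $|\theta|\le\pi$. Put $u_k=\tau\cdot\xi_k$ and $\zeta_k=4\sin^2(u_k/2)$. The single-level average $\Ex e^{iu_k\hat n_k}=[1\pm f_k(e^{iu_k}-1)]^{\pm1}$ has squared modulus $(1\mp v_k\zeta_k)^{\pm1}$. Differentiating it gives
\begin{equation}\label{gamma}
\cL e_\tau=\phi\,\gamma,\qquad \frac{\partial\ln\phi}{\partial u_k}=iv_k\gamma_k,\qquad
\gamma_k=\frac{i\sin u_k-\eta_k\zeta_k/2}{1\mp v_k\zeta_k},
\end{equation}
where $\phi=\Ex e_\tau$, as long as the denominators do not vanish.

The jumps of $w$ produce arbitrarily high frequencies, at which $\phi$ need not be small. To handle them for all levels at once, we use a norm that respects pointwise inequalities. Let $\cT$ be the averaging operator that keeps each $\hat n_k$ with probability $2^{-1/2}$ and otherwise redraws it from its grand canonical law, independently for each $k$. Set $\|g\|_\cT^2=\Ex|\cT g|^2$. We need three properties.

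First, $\cT$ preserves positivity, so $|g|\le g'$ implies $\|g\|_\cT\le\|g'\|_\cT$.

Second, for finite sets $S$ of levels, the functions $\psi_S=\prod_{k\in S}(\hat n_k-f_k)/\sqrt{v_k}$ are orthonormal, and $\cT\psi_S=2^{-|S|/2}\psi_S$. Since $\cT$ is self-adjoint, Bessel's inequality gives
\begin{equation}\label{bessel}
|\Ex g|^2+\tfrac12\|\cL g\|^2\le\sum_S2^{-|S|}\,|\Ex[g\psi_S]|^2\le\|g\|_\cT^2 .
\end{equation}

Third, the norm of a wave factorizes:
\begin{equation}\label{wave}
\|e_\tau\|_\cT^2=\prod_k\frac{1+(1\mp v_k\zeta_k)^{\pm1}}{2}\le e^{-\Psi(\tau)/4},\qquad \Psi(\tau)=\sum_k\min(1,v_k\zeta_k).
\end{equation}

At low frequencies $\Psi$ is controlled by Eq.~(\ref{H}) alone. Let $t_0=(2L)^{-1/6}$ and $|t|\le t_0$. The levels with $b_k>1/t_0$ contribute at most $Q_{\min}|\tau|^2/2$ to $\sum_kv_ku_k^2=\tau\cdot Q\tau$. The other levels have $|u_k|\le\pi+1$ and $v_ku_k^2\le b_k^2|\tau|^2\le K$, so for them $\min(1,v_k\zeta_k)\ge cv_ku_k^2$. Therefore
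\begin{equation}\label{low}
\Psi(\tau)\ge cC|\tau|^2\qquad(|t|\le t_0).
\end{equation}
All remaining dependence on the spectrum is collected in
\begin{equation}\label{R}
R(\Lambda)=\frac1\Lambda+C^{d/2}\int_{t_0<|t|\le\Lambda}\frac{e^{-\Psi(\tau)/8}}{|t|}\,d\tau,\qquad R=\inf_{\Lambda\ge t_0}R(\Lambda).
\end{equation}
The function $\Psi$ is small when the active levels lie near a lattice of spacing $2\pi T/|t|$, so $RT$ acts as an energy resolution. Every spectrum has $R\le1/t_0$.

We now remove the high frequencies. Fix a smooth even function $\sigma$ with $0\le\sigma\le1$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $[-1,1]$. Let $w_\Lambda$ have the transform $\hat w(t)\sigma(t/\Lambda)$, and put
\begin{equation}\label{GL}
G_\Lambda=w_\Lambda(X)\delta_{Y,0}=\frac1{(2\pi)^d}\int\hat w(t)\,\sigma(t/\Lambda)\,e_\tau\,d\tau .
\end{equation}
The smoothing kernel decays rapidly. It therefore changes a unit step located at $s'$ by at most $KJ(\Lambda(s-s'))$ at any point $s$, where
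\[
J(s)=\frac{\sin^2(s/2)}{s^2}+\frac{\cos^2(s/2)}{(s-\pi)^2}\ge\frac1{(|s|+\pi)^2}.
\]
Writing $w$ as a superposition of steps, we get $|w-w_\Lambda|\le U$ with $U(s)=K\int J(\Lambda(s-s'))\,|dw(s')|$. The transform of $J$ is bounded and supported in $[-1,1]$. Hence that of $U$ is bounded by $K/\Lambda$ and supported in $[-\Lambda,\Lambda]$. We apply the first property with $g'=U(X)\delta_{Y,0}$, expand $g'$ in waves, and use Eqs.~(\ref{wave}) and (\ref{low}):
\begin{equation}\label{rough}
\|G-G_\Lambda\|_\cT\le\frac K\Lambda\int_{|t|\le\Lambda}e^{-\Psi/8}d\tau\le KC^{-d/2}R(\Lambda).
\end{equation}
In Eq.~(\ref{GL}), the range $|t|>t_0$ also contributes at most $KC^{-d/2}R(\Lambda)$ in this norm, because $|\hat w|\le2/|t|$. The range $|t|\le t_0$, $|\tau|>C^{-1/3}$ contributes at most $Kw_0C^{-d/2}e^{-cC^{1/3}}$. By Eq.~(\ref{bessel}), these bounds carry over to $\Ex G$ and $\cL G$.

It remains to treat the ball $|\tau|\le C^{-1/3}$, on which $\sigma=1$. Since $v_k|\xi_k|^2\le b_k^2$, Eq.~(\ref{H}) gives $(v_k|\xi_k|^2)^4\le LC$. Thus $v_ku_k^2\le\frac12$ in the ball, for every $k$. Equation~(\ref{gamma}) then yields, level by level,
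\begin{equation}\label{gexp}
\operatorname{Im}\gamma_k=u_k+O\big((1+f_k)^2|u_k|^3\big),\qquad
\operatorname{Re}\gamma_k=-\tfrac12\eta_ku_k^2+O\big((1+f_k)^3u_k^4\big).
\end{equation}
Put $\rho=\sqrt C|\tau|$. By Eq.~(\ref{H}), the four terms on the right have norms $O(\rho)$, $O(\rho^3/C)$, $O(\rho^2/\sqrt C)$ and $O(\rho^4/C^{3/2})$, in the order written. Integrating in $u_k$ and summing over $k$, we obtain
\[
\operatorname{Re}\ln\phi=-\tfrac12\tau\cdot Q\tau+O(\rho^4/C),\qquad
\operatorname{Im}\ln\phi=-\kappa+O(\rho^5/C^{3/2}),
\]
where $\kappa=\frac16\sum_kv_k\eta_ku_k^3=O(\rho^3/\sqrt C)$. Moreover $\hat w/w_0=1+O(t^2)+i[mt+O(|t|^3)]$, with real error terms and uniformly in $\Delta$. Because $G_\Lambda$ is real, only real parts are needed:
\begin{align}
\operatorname{Re}(\hat w\,\phi)&=w_0e^{-\tau\cdot Q\tau/2}\left[1+O(\Pi/C)\right],\nonumber\\
\operatorname{Re}(\hat w\,\cL e_\tau)&=w_0e^{-\tau\cdot Q\tau/2}\left[-\tfrac12\eta u^2+(\kappa-mt)u+O(\Pi/C^{3/2})\right].
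\end{align}
Here $\Pi$ is a fixed polynomial in $\rho$. The integrals extend to $\mathbb R^d$ with an exponentially small error. Under the Gaussian weight, $u_ju_k$ has mean $q_{jk}=\xi_j\cdot Q^{-1}\xi_k$, and $tu_k$ has mean $y_k/C$. Wick's theorem and the choice of an almost optimal $\Lambda$ give
\begin{equation}\label{both}
\Ex G=w_0\Gamma\left[1+O\!\left(C^{-1}+R/w_0\right)\right],\qquad
\cL G=w_0\Gamma\left[p+O\!\left(C^{-3/2}+R/w_0\right)\right],
\end{equation}
where $\Gamma=(2\pi)^{-d/2}(\det Q)^{-1/2}$ is of order $C^{-d/2}$, and
\begin{equation}\label{p}
p_k=-\tfrac12\eta_kq_{kk}+\tfrac12\sum_jv_j\eta_jq_{jj}q_{jk}-\frac{m\,y_k}{C},\qquad \|p\|\le KC^{-1/2}.
\end{equation}
This is the saddle-point correction. For $d=1$ and $m=0$, the sum $\sum_kv_kp_k$ is the shift in particle number found in Ref.~\cite{begun}.

When $R$ is of order one, Eq.~(\ref{both}) does not bound $\Ex G$ from below. We therefore repeat its derivation with $\Lambda=t_0$ and with $w$ replaced by the indicator of $(-\Delta_0,0]$, which also has total variation $2$. The grand canonical probability that $Y=0$ and $-\Delta_0<X\le0$ is then at least $\Gamma[\Delta_0(1-o(1))-K]$. Here $K$ does not depend on $\Delta_0$, and $o(1)\to0$ as $C\to\infty$ at fixed $L$ and $\Delta_0$. Choosing first $\Delta_0$ and then $C_0$ large, we get $\Ex G\ge e^{-\Delta_0}\Gamma$ whenever $\Delta\ge\Delta_0T$. On the other hand, Eqs.~(\ref{low}), (\ref{GL}) and (\ref{rough}) with $\Lambda=t_0$ give $\|G\|_\cT\le K\Gamma$. Equation~(\ref{bessel}) now proves our first result.

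\medskip\noindent\emph{Result 1. For every spectrum obeying Eq.~(\ref{H}), if $C\ge C_0$ and $\Delta\ge\Delta_0T$, where $\Delta_0$ depends only on $L$, then}
\begin{equation}\label{main1}
\sum_S2^{-|S|}\,\frac{\big\langle\prod_{k\in S}(\hat n_k-f_k)\big\rangle^2}{\prod_{k\in S}v_k}\le K,\qquad\text{\emph{and in particular}}\qquad\chi^2\le2K .
\end{equation}

Next, note that $1/w_0\le1+T/\Delta$. If $R(1+T/\Delta)$ is below a small constant $c_1$, we may divide the two formulas in Eq.~(\ref{both}). Suppose instead that it exceeds $c_1$, and that $\Delta\ge K_0RT$ with $K_0\ge2\max(1,\Delta_0)/c_1$. Then $R\ge c_1/2$, so $\Delta\ge\Delta_0T$, and Result 1 bounds $\|a-p\|$ by a constant. The two cases together prove our second result.

\medskip\noindent\emph{Result 2. For every spectrum obeying Eq.~(\ref{H}), if $C\ge C_0$ and $\Delta\ge K_0RT$, then the energy shell is not empty and}
\begin{equation}\label{main2}
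\left[\sum_k\frac{(n_k-f_k-v_kp_k)^2}{v_k}\right]^{1/2}\le K\left[C^{-3/2}+R\Big(1+\frac T\Delta\Big)\right].
\end{equation}

These bounds apply to all levels together. For example, by the Cauchy-Schwarz inequality, Eq.~(\ref{main1}) shows that the averages of any observable $\sum_ko_k\hat n_k$ in the two ensembles differ by at most a fixed number of its grand canonical standard deviations.

Assumption (\ref{H}) cannot simply be dropped. Take fermions with $d=1$ and $\Delta=\infty$. For large $b$, put $\lfloor b/4\rfloor$ levels at $x=1$. Put so many at $x=b$ that their total mean occupation has fractional part in $[\frac13,\frac23]$. The energy constraint then restricts only the number of particles in the upper group. The lower levels have $n_k=\frac12$, so $\chi^2$ grows at least linearly in $b$.

\section{MMDF in a gas of fermions}
\label{sec:fermions}

We fix $N$ and begin with the constant density of states of Ref.~\cite{wgl}. Consider a family of spectra with $g=\cD T\to\infty$ that satisfies the following two conditions, with a fixed $B$ on which the constants may now depend.

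(a) For each bounded interval $I$, the number of $x_k$ in $I$ is $g[|I|+o(1)]$. The number with $|x_k|\le r$ is at most $Bg(1+r)^B$ for all $r$.

(b) For some $\ell\le T$, which may vary along the family, each half-open interval of length $\ell$ in $[\mu+T,\mu+2T]$ contains at least $\cD\ell/B$ levels.

By (a), sums of exponentially decaying functions of $x_k$ are asymptotic to $g$ times their integrals. Thus $\bar x\to0$, $\sum_kv_k\sim g$, $C\sim\pi^2g/3$, and Eq.~(\ref{H}) holds with a fixed $L$. The excitation energy has the Sommerfeld value $E_{\rm ex}\sim\pi^2\cD T^2/6$, so
\begin{equation}\label{g}
g\sim\frac{\sqrt{6\cD E_{\rm ex}}}{\pi}.
\end{equation}

Condition (b) implies $R\le K\ell/T$. Since $R\le1/t_0$, we need to check this only for small $\ell/T$. For $|t|\ge t_0$ and any $\theta$, the mean of $\sin^2[(tx+\theta)/2]$ over $1\le x\le2$ is at least a constant $c_0>0$. Divide this range into cells of length $\ell/T$, and take $\Lambda=c_0T/(2\ell)$. For $|t|\le\Lambda$ the function varies by at most $c_0/4$ within a cell, so the mean of its minima over the complete cells is at least $c_0/2$. Each cell holds at least $\cD\ell/B$ levels, which gives $\Psi\ge cg$ for $t_0\le|t|\le\Lambda$. Conditions (a) and (b) also force $\ell/T\ge c/g$. The integral term in Eq.~(\ref{R}) is therefore $O(ge^{-cg}\ln g)$, and the claim follows. Result 2 becomes
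\begin{equation}\label{rem}
\|a-p\|\le\frac{K\ell}{\min(T,\Delta)}\qquad(\Delta\ge K\ell).
\end{equation}

To evaluate $p$, we use the identities
\begin{equation}\label{ident}
v'=-v\eta,\qquad v\eta^2=\tfrac13(v+2v''),
\end{equation}
together with $\eta=\tanh(x/2)$ and $\int v\,\{1,x^2,x^4\}\,dx=\{1,\pi^2/3,7\pi^4/15\}$. Integration by parts gives
\[
\int v\eta\,x\Big(1+\frac{3x^2}{\pi^2}\Big)dx=4,\qquad
\int v\eta^2\Big(1+\frac{3x^2}{\pi^2}\Big)^2dx=\frac{12}5+\frac{32}{\pi^2}.
\]
We insert $gq_{jk}\to1+3x_jx_k/\pi^2$ into Eq.~(\ref{p}). Whenever
\begin{equation}\label{thr}
\frac{\ell\sqrt g}{\min(T,\Delta)}\to0,
\end{equation}
the remainder (\ref{rem}) is negligible, and we obtain
\begin{align}
a_k&=\frac1g\left[\frac{(6-3m)x_k}{\pi^2}-\frac12\Big(1+\frac{3x_k^2}{\pi^2}\Big)\tanh\frac{x_k}2\right]+o(g^{-1/2}),\nonumber\\
\chi^2&=\frac1g\left[\frac35-\frac{4-3m^2}{\pi^2}+o(1)\right].\label{lawF}
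\end{align}
The error in the first line is again measured in the norm $\|\cdot\|$, in which the leading term is of order $g^{-1/2}$.

The coefficient of $\chi^2$ is positive and does not depend on the positions of the levels. The inequivalence thus continues far above $E_{\rm ex}\sim1/\cD$, and it decays as $(\cD E_{\rm ex})^{-1/2}$. If $\ell=O(1/\cD)$ and $\Delta\ge T$, the same rate holds for the largest single deviation:
\begin{equation}
\frac{c}{\sqrt{\cD E_{\rm ex}}}\le\max_k|n_k-f_k|\le\frac K{\sqrt{\cD E_{\rm ex}}}.
\end{equation}
The upper bound follows from $|n_k-f_k|\le v_k|p_k|+\sqrt{v_k}\,\|a-p\|$. The lower bound follows from Eq.~(\ref{lawF}), restricted to the $O(g)$ levels with $|x_k|\le1$.

The remainder (\ref{rem}) cannot be reduced. Place $\cD\ell$ levels at each nonnegative multiple of $\ell$, with $\cD\ell$ an integer and $\ell/T\to0$. Add one level at $(j+\frac14)\ell$, within $T$ of $\mu$. Take $\Delta=\infty$, and let $E/\ell$ have fractional part at least $\frac14$. The allowed Fock states are then the same as if the extra level were at $j\ell$. Its occupation therefore equals that of the levels at $j\ell$ exactly. However, both $f$ and $f+vp$ differ by at least $c\ell/T$ between the two energies. Hence
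\begin{equation}
\|a-p\|\ge c\,\ell/T,\qquad \chi^2\ge c\,(\ell/T)^2 .
\end{equation}
Equation~(\ref{lawF}) fails for these spectra once $\ell\sqrt g/T$ exceeds a constant. For wide shells, Eq.~(\ref{thr}) is therefore the sharp threshold.

A disordered spectrum does much better. Let the levels form a Poisson process of intensity $\cD$, with $T$ prescribed and $\mu$ within $T$ of a prescribed value. Keep in $\Psi$ only the levels in a fixed window of length $T$ near that value. This gives $\Psi\ge c\sum\sin^2[(t\epsilon_k/T+\theta')/2]$, where $\theta'$ is a shift of $\theta$ that does not affect the integral in Eq.~(\ref{R}). By the exponential formula for Poisson processes, the resulting upper bound on $e^{-\Psi/8}$ has disorder average at most $e^{-cg}$ for $|t|\ge t_0$. Taking $\Lambda=e^{g}$ and using Markov's inequality, we find that $R$ is exponentially small in $g$ with probability tending to one. Every single level then obeys $n_k=f_k+v_kp_k+O(g^{-3/2})$, even in shells as thin as $e^{-c'g}T$ for a small constant $c'>0$.

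We next ask when the deviation has a sawtooth shape. For $\Delta=\infty$ the MMDF itself never increases with $\epsilon_k$, because moving a particle to an empty lower level maps allowed states injectively to allowed states. The difference $n_k-f_k$ can nevertheless oscillate. Take $\Delta=\infty$ and a family of spectra with $C\to\infty$ that obeys Eq.~(\ref{H}) with fixed $L$. Let the levels form weakly split shells,
\begin{equation}
x_k=x_*+hj_k+\delta_k,\qquad j_k\in\mathbb Z,
\end{equation}
with fixed $h>0$. We assume that
\begin{equation}\label{split}
\|\delta\|\to s>0,\qquad\|\delta^2\|\to0,\qquad\sum_kv_k\delta_k\xi_k=o(\sqrt C),
\end{equation}
and that two adjacent shells each carry a weight $\sum v_k\ge cC$. The number $\alpha=-h\sum_kj_kf_k$, taken modulo $h$, locates the clusters of many-body levels relative to $E$.

Fix $\Lambda$, and split the integral (\ref{GL}) into cells around the resonances $t_\nu=2\pi\nu/h$, $\nu\in\mathbb Z$. In each cell write $\tau=(t_\nu,\,t_\nu(\bar x-x_*))+\tau'$, with $|t'|\le\pi/h$ and $|\theta'|\le\pi$. Since the $j_k\hat n_k$ are integers,
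\[
e_\tau=e^{it_\nu\alpha}\prod_ke^{iu_k'(\hat n_k-f_k)},\qquad u_k'=t_\nu\delta_k+\tau'\cdot\xi_k .
\]
The phase $u'_k-t\delta_k=t'(y_k-\delta_k)+\theta'$ is constant on each shell, and it advances by $t'h$ from one shell to the next. On the two heavy shells $y_k-\delta_k$ is bounded, because $\|y-\delta\|^2=O(C)$. For fermions $\sqrt\Psi=\|2\sin(u'/2)\|$, so these two shells and the triangle inequality give
\[
\sqrt\Psi\ge c\sqrt C|\tau'|-\Lambda\|\delta\| .
\]
By Eqs.~(\ref{bessel}) and (\ref{wave}), the integrands for $\Ex G_\Lambda$, for $\cL G_\Lambda$ and in Eq.~(\ref{rough}) are dominated by a fixed Gaussian in $\sqrt C\tau'$.

At fixed $\sqrt C\tau'$, Eq.~(\ref{split}) gives $\|u'^2\|\to0$ and $\|u'\|^2=t_\nu^2s^2+\tau'\cdot Q\tau'+o(1)$. Equation~(\ref{gamma}) gives $\gamma_k=iu_k'+O(u_k'^2)$ for each level, and $\sum_kv_k|u'_k|^3\le\|u'\|\,\|u'^2\|\to0$. It follows that
\[
\phi=e^{it_\nu\alpha-\|u'\|^2/2}+o(1),\qquad\cL e_\tau=i\phi u'+o(1),\qquad\Psi=\|u'\|^2+o(1).
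\]
We integrate by dominated convergence, noting that the part $\tau'\cdot\xi$ of $u'$ is odd and drops out of $\cL G_\Lambda$. With $\hat w=1/(1-it)$, the result is
\[
\frac{\Ex G_\Lambda}\Gamma=F_\Lambda(\alpha)+o(1),\qquad\frac{\cL G_\Lambda}\Gamma=F_\Lambda'(\alpha)\,\delta+o(1),\qquad
F_\Lambda(\alpha)=\sum_\nu\sigma(t_\nu/\Lambda)\frac{e^{it_\nu\alpha-t_\nu^2s^2/2}}{1-it_\nu}.
\]
The first inequality in Eq.~(\ref{rough}) gives $\limsup\|G-G_\Lambda\|_\cT/\Gamma\le(K/\Lambda)\sum_\nu e^{-t_\nu^2s^2/8}$, so we may now let $\Lambda\to\infty$. Define
\begin{equation}
F(\alpha)=\sum_{\nu\in\mathbb Z}\frac{e^{it_\nu\alpha-t_\nu^2s^2/2}}{1-it_\nu},\qquad
\Theta(\alpha)=F(\alpha)-F'(\alpha)=\sum_{\nu\in\mathbb Z}e^{it_\nu\alpha-t_\nu^2s^2/2}.
\end{equation}
By Poisson summation, $\Theta$ is a periodized Gaussian and $F$ is a periodized convolution of $w$ with a Gaussian. Both are strictly positive. We conclude that
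\begin{equation}\label{saw}
a_k=\left[1-\frac{\Theta(\alpha)}{F(\alpha)}\right]\delta_k+o(1),\qquad
\chi^2=s^2\left[1-\frac{\Theta(\alpha)}{F(\alpha)}\right]^2+o(1).
\end{equation}

The deviation $a_k$ is linear in energy within each shell and resets at the next one, so it is a sawtooth. To first order in $\delta_k$, the levels inside a shell are populated at the temperature $TF(\alpha)/\Theta(\alpha)$, which oscillates as the total energy sweeps through the clusters. Since $F$ is not constant, $\chi^2$ stays of order one for generic $\alpha$. The bound $\chi^2=O(1)$ of Result 1 is therefore optimal.

Both regimes occur in two-dimensional geometries used for cold atoms. In a periodic rectangular box of fixed shape, the number of levels below $\epsilon$ is $\cD\epsilon+O(1+(\cD\epsilon)^{1/3})$ by the classical lattice-point estimate for ellipses~\cite{kratzel}. Condition (b) then holds with $\ell=KN^{1/3}/\cD$. For $\Delta\ge T$, Eq.~(\ref{lawF}) thus applies throughout $N^{-1/3}\ll T/E_F\ll1$, where $E_F$ is the Fermi energy. This is true for rational and irrational aspect ratios alike.

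In a harmonic trap with frequencies $\omega(1\pm\lambda)$ and fixed $h=\hbar\omega/T$, the splitting is $\delta_k=h\lambda(l_1-l_2)$, where $l_1,l_2$ are the oscillator quantum numbers. The active shells have degeneracy of order $\sqrt N$. Thus $C$, $\|\delta\|^2$ and $\|\delta^2\|^2$ are of order $N^{1/2}$, $\lambda^2N^{3/2}$ and $\lambda^4N^{5/2}$. For $\lambda$ of order $N^{-3/4}$, the symmetry of the splitting makes the last sum in Eq.~(\ref{split}) $O(1)$, and Eq.~(\ref{saw}) applies. The sawtooth then has height of order $N^{-1/4}$, whereas the saddle-point correction is only of order $N^{-1/2}$.

\section{MMDF in a gas of bosons}
\label{sec:bosons}

For bosons we follow Ref.~\cite{wgl} and treat the lowest level as an unlimited reservoir. The excited levels then have $d=1$ and $\mu=0$. We assume conditions (a) and (b), with $I\subset(0,\infty)$.

Although $v_k$ diverges at low energy, we have $v_kx_k^2\le1$ and $b_k\le2+x_k$. Equation~(\ref{H}) therefore holds with a fixed $L$, whatever the gap above the condensate. Again $C\sim\pi^2g/3$, and Eq.~(\ref{g}) is unchanged. The proof of Eq.~(\ref{rem}) used only that $v_k$ is bounded above and below for $1\le x_k\le2$, so it applies here too.

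The identities (\ref{ident}) remain true with $\eta=\coth(x/2)$. From $\int_0^\infty v\,\{x^2,x^4\}\,dx=\{\pi^2/3,4\pi^4/15\}$ we get
\[
\int_0^\infty v\eta\,x^3dx=\pi^2,\qquad\int_0^\infty v\eta^2x^4dx=\frac{4\pi^4}{45}+\frac{8\pi^2}3 .
\]
Inserting $q_{jk}=x_jx_k/C$ into Eq.~(\ref{p}), we find under condition (\ref{thr}) that
\begin{align}
a_k&=\frac{3x_k}{\pi^2g}\left[\frac32-m-\frac{x_k}2\coth\frac{x_k}2\right]+o(g^{-1/2}),\nonumber\\
\chi^2&=\frac1g\left[\frac15+\frac{3}{\pi^2}\Big(m^2-\frac14\Big)+o(1)\right].\label{lawB}
\end{align}
The bosonic deviation also decays as $(\cD E_{\rm ex})^{-1/2}$, with its own positive universal coefficient. Moreover, Result 1 gives $n_k\le f_k+K\sqrt{v_k}$ even without condition (b), provided $\Delta\ge\Delta_0T$. The MMDF then falls exponentially in $\epsilon_k/T$. The power law found in Ref.~\cite{wgl} from the truncated density of states does not persist at large $\cD E_{\rm ex}$.

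\section{Conclusions}
\label{sec:concl}

We have bounded the difference between the MMDF and the CMDF of ideal quantum gases uniformly over all spectra that satisfy the moment condition (\ref{H}). In sufficiently wide energy shells the summed deviation $\chi^2$ never exceeds a constant. Weakly split fermionic shells attain this order, through the sawtooth (\ref{saw}). For a constant density of states whose levels are not too strongly clustered, $\chi^2$ is instead a universal multiple of $(\cD E_{\rm ex})^{-1/2}$. Equation~(\ref{main2}) bounds the crossover between the two regimes by a single integral over the spectrum.

These results concern noninteracting particles whose heat capacity exceeds a constant $C_0$, which we have not evaluated. At the very lowest energies, where the shell holds only a few states, the MMDF depends on the individual levels and must be found by counting those states.

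\end{document}
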